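\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Component actions with any number of broken\\[1mm]
$d=3$ supersymmetries via coset approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}\noindent
We find all leading-order component actions for $N$ scalar Goldstone multiplets in $d=3$ with one unbroken and $N$ spontaneously broken supersymmetries. No bosonic limit and no internal symmetry is assumed. Up to normalization, the actions are in one-to-one correspondence with constant four-forms $\Phi$ on $\mathbb{R}^N$. We give them in closed form, off shell, and prove their invariance to all orders in the fermions. The previously known $SO(N)$ invariant series is the on-shell form of the case $\Phi=0$. The bosonic action is of Nambu-Goto type exactly when $\Phi$ is a triple cross product. One sign of the Cayley form gives the $D=11$ supermembrane, with 18 of its 32 supercharges realized off shell. The other sign gives an inequivalent supersymmetric extension of the same bosonic action. We also determine which actions have more unbroken supersymmetry. Two unbroken supersymmetries occur for every even $N$ and three for every $N$ divisible by four, while four or more occur only for the supermembranes in $D=7$ and $D=11$.
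\end{abstract}

\section{Introduction and general setup}

A flat membrane breaks the translations transverse to it and, in a supersymmetric theory, some of the supersymmetries. The coset approach \cite{NR} gives the transformation laws of the resulting Goldstone fields. It does not directly give their action, because a supersymmetric Lagrangian is invariant only up to a total derivative.

Bellucci, Krivonos and Sutulin \cite{BKS} dealt with this difficulty by passing to components. In a suitable parametrization the fermions transform under the broken supersymmetry as Volkov-Akulov fields \cite{VA}. A bosonic action can then be covariantized with the Volkov-Akulov vielbein $E$. For the supermembrane in $D=4$ their result reads, in our conventions,
\begin{equation}\label{BKSaction}
S=\int d^3x\left[2-\det E\left(1+\sqrt{1+\nabla^\mu q\nabla_\mu q}\right)\right].
\end{equation}
This construction is on shell, takes the bosonic action as an input, and was formulated for the breaking of one half of the supersymmetry. It was soon extended to the membrane in $D=5$, which needs a Wess-Zumino term \cite{BKKY}. Off-shell actions for these two membranes are available from other methods \cite{IK,RT,HRS}.

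The restriction to one half was removed by Kozyrev \cite{K}, whose paper is the closest to the present one. He considered the $d=3$ superalgebra
\begin{equation}\label{alg}
\{Q_a,Q_b\}=P_{ab},\qquad \{S^i_a,S^j_b\}=\delta^{ij}P_{ab},\qquad
\{Q_a,S^i_b\}=\epsilon_{ab}Z^i,\qquad i=1,\dots,N,
\end{equation}
with $S^i$ and $Z^i$ spontaneously broken. Assuming $SO(N)$ invariance and removing the auxiliary fields, he constructed an invariant action for every $N$. For $N=4$ he also found, at lowest order in the fermions, a one-parameter family which contains the bosonic action of the membrane in $D=7$.

This list cannot be complete. For $N=8$, \p{alg} is a subalgebra of the $D=11$ supertranslation algebra, yet the $SO(8)$ invariant action is not of Nambu-Goto type. In this paper we obtain the complete list. The results are as follows.
\begin{enumerate}
\item For every $N$ and every constant four-form $\Phi$ on $\mathbb{R}^N$ there is an {\it off-shell} action, given by \p{Action}, which is invariant under \p{alg} to all orders in the fermions.
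\item Up to normalization there are {\it no other} invariant actions of leading order in derivatives with a kinetic term and a flat vacuum. Thus supersymmetry leaves exactly $\binom{N}{4}$ couplings besides the tension.
\item The bosonic action is of Nambu-Goto type in exactly five cases. Four are the supermembranes in $D=4,5,7,11$. The fifth has the same bosonic action as the $D=11$ membrane but only one unbroken supersymmetry.
\item The family contains infinite series with two and with three unbroken supersymmetries, which realize the patterns $2n+2\to2$ and $4n+3\to3$. Only the supermembranes in $D=7$ and $D=11$ have four or more.
\end{enumerate}

The proof of invariance uses an idea of Howe, Raetzel and Sezgin \cite{HRS}. One pulls a closed invariant four-form back to the world volume superspace and writes it there as the differential of a covariant three-form. The difference between this three-form and the Wess-Zumino potential is closed, and so it defines an invariant action. If target space Lorentz invariance is required, the membrane four-forms exist only in $D=4,5,7,11$ \cite{AETW,AT}. Our starting point is that the smaller algebra \p{alg} has such forms for all $N$, one for each $\Phi$. To prove completeness we reverse the construction and show that every invariant action produces a closed four-form.

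In Section 2 we present the action and state its uniqueness precisely. In Section 3 we eliminate the auxiliary fields and identify the supermembranes. Section 4 treats extended unbroken supersymmetry. Appendix A fixes the notation, and Appendices B and C contain the proofs of invariance and uniqueness. Throughout, Lagrangians and transformations are power series in the fields around the flat vacuum.

\section{Membranes with $N$ broken supersymmetries}

\subsection{Kinematical constraints}

The kinematics is that of \cite{K}, with different normalizations and with the auxiliary fields retained. Let $x^\mu,\theta^a,q^i,\psi^{ia}$ be the coset coordinates associated with $P,Q,Z^i,S^i$. In the spinor notation of Appendix A the Cartan forms are
\begin{equation}\label{forms}
\begin{gathered}
\lambda=d\theta,\qquad \chi^i=d\psi^i,\\
\Pi^\mu=dx^\mu+\tfrac12(\theta\gamma^\mu\lambda)+\tfrac12(\psi^i\gamma^\mu\chi^i),\qquad
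\Pi^i=dq^i+(\lambda\psi^i).
\end{gathered}
\end{equation}
We regard $q^i$ and $\psi^i$ as superfields depending on $(x,\theta)$ and define the covariant derivatives by $d=\Pi^\mu\nabla_\mu+\lambda^a\nabla_a$. The only constraint is the inverse Higgs condition \cite{ih} that $\Pi^i$ has no $d\theta$-projection:
\begin{equation}\label{ih}
\lambda^a\nabla_aq^i=-(\lambda\psi^i)\qquad\Leftrightarrow\qquad
\Pi^i=\Pi^\mu p^i_\mu,\quad p^i_\mu\equiv\nabla_\mu q^i .
\end{equation}
It expresses $\psi^i$, order by order, through the unconstrained superfields $q^i$. We decompose the spinor derivative of $\psi^i$ as
\begin{equation}\label{X}
\chi^i=X^i\lambda+\Pi^\mu\nabla_\mu\psi^i,\qquad X^i=A^i+J^i_\mu\gamma^\mu .
\end{equation}
The differential of \p{ih} then gives (see Appendix A)
\begin{equation}\label{M}
M_\mu{}^\nu p^i_\nu=2J^i_\mu,\qquad
M_{\mu\nu}=s\,\eta_{\mu\nu}-2Y_{\mu\nu}+2\epsilon_{\mu\nu\rho}u^\rho,
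\end{equation}
where
\begin{equation}
Y_{\mu\nu}=J^i_\mu J^i_\nu,\qquad u_\mu=A^iJ^i_\mu,\qquad s=1+A^2+\tr Y,\qquad A^2=A^iA^i .
\end{equation}
By the implicit function theorem, \p{M} determines $J=\frac12p+\dots$ as an analytic function of $p$ and $A$ near the origin.

The independent components are the values of $q^i$, $\psi^i$ and $A^i$ at $\theta=0$, which we denote by the same letters. They are arbitrary functions of $x$. On components,
\begin{equation}
\nabla_\mu=(E^{-1})_\mu{}^\nu\partial_\nu,\qquad
E_\mu{}^\nu=\delta_\mu^\nu-\tfrac12(\psi^i\gamma^\nu\partial_\mu\psi^i).
\end{equation}
The transformations of the components are given in \p{dS} and \p{dQ}. They come from a group action on unconstrained superfields, so they close off shell.

\subsection{Component action}

Let $\Phi_{ijkl}$ be any constant, real, totally antisymmetric tensor. Define
\begin{equation}\label{TV}
\begin{gathered}
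T_{ijkl}=\Delta_{ijkl}+\Phi_{ijkl},\qquad
\Delta_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk},\\
V^l=\Phi_{ijkl}\,p_0^ip_1^jp_2^k,\qquad
F_0=\frac{2\,(s^2-4u^\mu u_\mu)}{\det M}.
\end{gathered}
\end{equation}
Our first result is that {\it the action}
\begin{equation}\label{Action}
\begin{gathered}
S=\int d^3x\,(2-\cL),\\
\cL=\det E\,\big(F_0+V^iA^i\big)
+\tfrac14T_{ijkl}\,\epsilon^{\mu\nu\rho}\partial_\mu q^i\partial_\nu q^j\,(\psi^k\partial_\rho\psi^l)
\end{gathered}
\end{equation}
{\it is invariant, off shell, under the broken and the unbroken supersymmetries.} The proof is in Appendix B. We write $\cL=\cL_0+\cL_\Phi$, where $\cL_0$ is independent of $\Phi$ and $\cL_\Phi$ is linear in it. There are no cubic vertices, and the quadratic part is the free supersymmetric Lagrangian
\begin{equation}
2-\cL=-\tfrac12\partial^\mu q^i\partial_\mu q^i+(\psi^i\gamma^\mu\partial_\mu\psi^i)+2A^2+\dots
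\end{equation}

To state the converse, assign the weights
\begin{equation}\label{weights}
[q]=-1,\qquad[\psi]=-\tfrac12,\qquad[A]=0,\qquad[\partial_\mu]=1 .
\end{equation}
By a {\it leading-order Lagrangian} we mean any Grassmann-even, $SL(2,\mathbb{R})$ invariant power series of weight zero, with constant coefficients, in $\partial_\mu q,\psi,A$ and their derivatives of any order. This class contains the Ans\"atze of \cite{BKS,BKKY,K}. It excludes higher-derivative corrections such as extrinsic curvature terms, which have positive weight.

Our second result, proved in Appendix C, is the following. {\it Suppose that a leading-order Lagrangian is invariant under $Q$ and $S^i$ up to total derivatives and, if $N\le2$, that it has no term $f_iA^i$ with constant $f_i\neq0$. Then, up to a constant and a total derivative, it equals}
\begin{equation}\label{unique}
c_0\,\cL_0+\cL_\Phi
\end{equation}
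{\it for a unique constant $c_0$ and a unique four-form $\Phi$.} The proviso says that the flat vacuum solves the field equations. For $N\geq3$ it holds automatically. A kinetic term requires $c_0\neq0$, and dividing by $c_0$ gives \p{Action}.

The earlier component actions are special cases.
\begin{itemize}
\item For $N=1$ one finds $p_\mu=2J_\mu/(1+A^2-J^2)$ and $F_0=2/(1+A^2-J^2)$. At $A=0$ this gives \p{BKSaction}.
\item For $\Phi=0$ the auxiliary fields vanish on shell, as we show below. Then $F_0=2s^2/\det M$, and \p{Action} becomes the action (34) of \cite{K}. For $N=2$ this is the membrane of \cite{BKKY}.
\item For $N=4$ the form $\Phi$ is a multiple of $\epsilon_{ijkl}$. This accounts for the free parameter in Section 6 of \cite{K} and shows that it survives to all orders in the fermions.
\end{itemize}
For $N\geq5$ a nonzero $\Phi$ breaks $SO(N)$, so these actions lie outside the class studied in \cite{K}.

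\section{On-shell action and supermembrane in $D=11$}

\subsection{Elimination of the auxiliary fields}

The fields $A^i$ enter \p{Action} without derivatives and with a nondegenerate quadratic term. Their equations therefore have a unique solution near the vacuum. To find it, vary $A$ at fixed $p$ and put $Z=\delta M\,M^{-1}$. Equation \p{M} gives $\delta J=ZJ$, so that $\delta\tr Y=2\tr(ZY)$. At a point where $u=0$, the variation of $\tr M=3s-2\tr Y$ is
\begin{equation*}
3\delta s-2\,\delta\tr Y=\tr(ZM)=s\tr Z-\delta\tr Y .
\end{equation*}
Hence $s\tr Z=2\delta s+\delta(A^2)$. At the same point $\delta\ln F_0=2\delta s/s-\tr Z$, and therefore
\begin{equation}
\frac{\partial F_0}{\partial A^i}=-\frac{2F_0}{s}A^i\qquad\text{if }u=0 .
\end{equation}

The vector $V$ is orthogonal to the three vectors $p_\mu\in\mathbb{R}^N$, and hence to the $J_\mu$. Any $A$ parallel to $V$ thus has $u=0$. In this case \p{M} implies
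\begin{equation}
M=s-2Y,\qquad Y=\tfrac14MgM,\qquad g_{\mu\nu}\equiv p^i_\mu p^i_\nu,
\end{equation}
so $s$ and $F_0$ are analytic functions of $g$ and $A^2$. The equation of motion reduces to
\begin{equation}\label{Aeq}
A^i=\frac{s}{2F_0}V^i=\tfrac14V^i+\dots,
\end{equation}
which can be solved by iteration. On the solution, $F_0+V^iA^i$ becomes an analytic function $\cF(g,V^2)$, the same for all $N$ and $\Phi$. The on-shell Lagrangian is
\begin{equation}\label{onshell}
\cL=\det E\;\cF(g,V^2)+\tfrac14T_{ijkl}\,\epsilon^{\mu\nu\rho}\partial_\mu q^i\partial_\nu q^j\,(\psi^k\partial_\rho\psi^l).
\end{equation}

Let us treat $g$ and $V^2$ as independent variables. At $g=0$ we have $F_0=2/(1+A^2)$, and so $\cF=2+\frac18V^2+\dots$. We can also evaluate $\cF$ exactly on the surface $V^2=-\det g$. Put $h=2/s$ and $c=hY$. Let $c_1,c_2,c_3$ be the eigenvalues of $c$, and $e_1,e_2,e_3$ their elementary symmetric polynomials. Then
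\begin{equation}
g=h\,c\,(1-c)^{-2},\qquad F_0=\frac{h}{\det(1-c)},\qquad \det g=h\,e_3F_0^2 .
\end{equation}
If $V^2=-\det g$, equation \p{Aeq} gives $hA^2=-e_3$ and $V^iA^i=-e_3F_0$. The definition of $s$ becomes $h=2-e_1+e_3$. The first eigenvalue of $1+g$ is then
\begin{equation*}
1+\frac{hc_1}{(1-c_1)^2}=\frac{(1-c_1c_2)(1-c_1c_3)}{(1-c_1)^2},
\end{equation*}
and the other two follow by permutation. Consequently
\begin{equation*}
1+\sqrt{\det(1+g)}=1+\frac{1-e_2+e_1e_3-e_3^2}{1-e_1+e_2-e_3}
=\frac{(2-e_1+e_3)(1-e_3)}{\det(1-c)}=\cF .
\end{equation*}
Thus $\cF-1-\sqrt{\det(1+g)}$ is divisible by $V^2+\det g$. In Lorentzian signature $\det g=-|p_0\wedge p_1\wedge p_2|^2$, and we obtain
\begin{equation}\label{deviation}
\cF=1+\sqrt{\det(1+g)}+\Big(V^2-|p_0\wedge p_1\wedge p_2|^2\Big)\Big(\tfrac18+O(p^2)\Big).
\end{equation}

\subsection{Actions of Nambu-Goto type}

By \p{deviation}, every bosonic action in the family agrees with the Nambu-Goto action through fourth order. The agreement is exact if and only if
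\begin{equation}\label{cross}
|\Phi(p_0,p_1,p_2,\,\cdot\,)|^2=|p_0\wedge p_1\wedge p_2|^2\qquad\text{for all }p_0,p_1,p_2\in\mathbb{R}^N .
\end{equation}
This is the definition of a triple cross product. These products are classified \cite{BG,SW}: \p{cross} has solutions only for $N=1,2$, where $\Phi=0$, for $N=4$, where $\Phi$ is a unit volume form, and for $N=8$, where $\Phi$ is $O(8)$-equivalent to the Cayley form $\Phi_C$ or to $-\Phi_C$. The dimensions $D=N+3=4,5,7,11$ of the brane scan are thus recovered.

To fix the sign of $\Phi_C$, let $\tau_1,\dots,\tau_8$ be real symmetric $16\times16$ Dirac matrices with chirality matrix $\tau_9$. Choose a unit spinor $\varphi=\tau_9\varphi$. The spinors $\tau_k\varphi$ form an orthonormal basis of the opposite chirality. We define
\begin{equation}\label{Cayley}
(\Phi_C)_{ijkl}=\varphi^T\tau_{ijkl}\,\varphi,\qquad\text{so that}\qquad
T_{ijkl}=(\tau_k\varphi)^T\tau_{ij}\,(\tau_l\varphi).
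\end{equation}

We now show that this choice gives the $D=11$ supermembrane, including its fermionic terms. The Lagrangian three-form of that theory is, up to the overall sign, the induced volume form minus $C_3$, where \cite{BST}
\begin{equation}
dC_3=G_4=\tfrac14\Pi^M\Pi^{M'}\,d\bar\Theta\Gamma_{MM'}d\Theta,\qquad d\Pi^M=\tfrac12d\bar\Theta\Gamma^Md\Theta .
\end{equation}
Take $\Gamma_\mu=\gamma_\mu\otimes\tau_9$, $\Gamma_i=1\otimes\tau_i$ and the charge conjugation matrix $\epsilon\otimes\tau_9$. For $\Theta=\theta\otimes\varphi+\psi^k\otimes\tau_k\varphi$ the structure equations reduce to \p{MC}. In the notation of Appendix A,
\begin{equation}
G_4=(\ell-\kappa)^\mu\Sigma_\mu+\Pi^\mu\Pi^iy^i_\mu-\tfrac14T_{ijkl}\Pi^i\Pi^jw^{kl}=\Omega-d\,\vol,
\end{equation}
where $\Omega$ is the four-form \p{Omega} which generates our Wess-Zumino term. The $\kappa$-symmetry gauge $\tau_9\Theta=-\Theta$ is the same as $\theta=0$. By \p{Lform}, the Lagrangian \p{onshell} is therefore $(\cF-1)\,\vol-C_3$ up to an exact form, and $(\cF-1)\,\vol=\sqrt{\det(1+g)}\,\vol$ is the induced volume form.

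Hence {\it the action \p{Action} with $\Phi=\Phi_C$ is the gauge-fixed $D=11$ supermembrane with eight auxiliary fields.} The $2+16$ supercharges $Q_a,S^i_a$ close off shell. This is analogous to the partially off-shell formulation of $D=10$ super Yang-Mills theory \cite{Berk}. Restricting the fields to a four-plane on which $\Phi_C$ is a unit volume form is the usual truncation to the $D=7$ supermembrane, and it gives the $N=4$ solution of \p{cross}.

The sign of $\Phi_C$ matters. Let $T$ act on two-forms by $\alpha_{ij}\mapsto\frac12T_{ijkl}\alpha_{kl}$. The trace of $\tau_{ij}\tau_{kl}$ over a chiral subspace is $-8\Delta_{ijkl}$, so \p{Cayley} implies $T^2=4$. Changing the sign of $\Phi$ replaces $T$ by $2-T$. Thus
\begin{equation}\label{spec}
T\ \text{has eigenvalues}\ \pm2\ \text{for}\ \Phi_C,\qquad\text{and}\ 0,\,4\ \text{for}\ -\Phi_C .
\end{equation}
The two models have the same bosonic action and different Wess-Zumino terms. We will see that the second has only one unbroken supersymmetry.

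\section{Extended unbroken supersymmetry}

Consider the linear transformations
\begin{equation}\label{linR}
\delta q=-(\zeta\,R^T\psi),\qquad \delta\psi=\tfrac12R\,\partial_\mu q\,\gamma^\mu\zeta,
\end{equation}
where $R\in O(N)$ acts on the index $i$. The on-shell form of $Q$ starts with \p{linR} for $R=1$. A set of such transformations containing this one generates the extended supersymmetry algebra of the free theory when the other matrices $R$ are mutually anticommuting complex structures. We say that \p{onshell} has at least $\cN$ unbroken supersymmetries if $\cN$ transformations of this kind can be completed, by terms of higher order in the fields, to symmetries of the action.

For an orthogonal complex structure $I$ we write $\omega_{ij}=I_{ij}$, with
$(\tfrac12\omega^2)_{ijkl}=\omega_{ij}\omega_{kl}-\omega_{ik}\omega_{jl}+\omega_{il}\omega_{jk}$.
The classification is as follows.
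\begin{itemize}
\item $\cN\geq2$ if and only if $N=2n$ and, for some $I$ and some form $\Upsilon$ of type $(4,0)$,
\begin{equation}\label{N2}
\Phi=-\tfrac12\omega^2+\re\Upsilon .
\end{equation}
\item $\cN\geq3$ if and only if $N=4n$ and, for some anticommuting $I_1,I_2$ with $I_3=I_1I_2$,
\begin{equation}\label{N3}
\Phi=-\tfrac12\left(\omega_1^2+\omega_2^2-\omega_3^2\right).
\end{equation}
\item $\cN\geq4$ if and only if the model is the supermembrane in $D=7$ or $D=11$.
\end{itemize}
Up to sign, \p{N3} is a calibration known from the work of Bryant and Harvey \cite{BH}.

\subsection{A necessary condition}

The substitution $\psi=R\psi'$ leaves $E$ and $p$ unchanged and replaces $T$ by
\begin{equation}
T^R_{ijkl}=T_{ijk'l'}R_{k'k}R_{l'l}.
\end{equation}
It also turns \p{linR} into the linear part of $Q$. We claim that {\it if \p{linR} extends to a symmetry, then $t=T^R-\Delta$ is totally antisymmetric.}

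There are no cubic vertices, so the quartic action must be invariant under the linear transformation on free solutions. This holds for the quartic action of the model with $\Phi=0$. Since $V^2$ is of sixth order, our quartic action, written in terms of $\psi'$, differs from that one only by the Wess-Zumino term with coefficient $t$. The part of its variation that is linear in $\psi'$ is proportional to
\begin{equation*}
\int d^3x\;t_{ijkl}\,\epsilon^{\mu\nu\rho}\partial_\mu q^i\partial_\nu q^j\partial_\sigma q^k\,(\zeta\gamma^\sigma\partial_\rho\psi'^l).
\end{equation*}
Take scalar plane waves with indices $i,j,k$ and linearly independent null momenta $k_1,k_2,k_3$. Take a fermion wave with index $l$, null momentum $k_4=-k_1-k_2-k_3$ and polarization $\psi_4$. The condition becomes
\begin{equation*}
\left(t_{ijkl}\,k_3+t_{jkil}\,k_1+t_{kijl}\,k_2\right)_\sigma\gamma^\sigma\psi_4=0 .
\end{equation*}
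The vector in parentheses must be parallel to $k_4$, so $t_{ijkl}=t_{jkil}=t_{kijl}$. Together with the antisymmetry of $t$ in each pair of indices, this proves the claim.

\subsection{Two unbroken supersymmetries}

For $\Phi=-\frac12\omega^2$ we have
\begin{equation}\label{TK}
T_{ijkl}=\Delta_{ijkl}+\omega_{ik}\omega_{jl}-\omega_{il}\omega_{jk}-\omega_{ij}\omega_{kl}.
\end{equation}
This is of type $(1,1)$ in the pair $kl$, so it is unchanged by $R=e^{\alpha I}$.

Suppose that $R=1$ and $R=I$ extend to symmetries. Then so do their linear combinations $e^{\alpha I}$. By Section 4.1, the four-form $\Phi+\frac12\omega^2$ must remain totally antisymmetric when $e^{\alpha I}$ acts on its last two indices. On a component of mixed type this action produces a phase which depends on the order of the indices. Such components must therefore vanish, which gives \p{N2}.

Conversely, assume \p{N2}. The substitution $\psi=I\psi'$ changes the Wess-Zumino term by $\Upsilon\to-\Upsilon$. Split $V=V_\omega+V_\Upsilon$ according to the two terms in \p{N2}. The vector $V_\omega$ is a linear combination of the $Ip_\mu$, and $\Upsilon(p_0,p_1,p_2,Ip_\mu)=0$ by complex linearity. Hence $V_\omega\cdot V_\Upsilon=0$, and $V^2$ is even in $\Upsilon$. In terms of $\psi'$, the whole Lagrangian \p{onshell} is therefore that of the model with $-\Upsilon$. The supersymmetry $Q$ of that model is the required symmetry with $R=I$.

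It remains to check that symmetries obtained in this way obey the extended supersymmetry algebra on shell. Their brackets with $S^i$ follow from \p{alg} in the primed variables. The commutator of two unbroken supersymmetries, minus the expected translation, is a symmetry whose linear part vanishes on free solutions. Any term that vanishes on free solutions can be traded for higher-order terms by using the field equations. Suppose that after doing so a lowest term of degree $r\geq2$ remains. It must map free solutions to free solutions. On a sum of $r$ plane waves its multilinear part carries the momentum $k_1+\dots+k_r$, which is generically not null. This term thus vanishes on plane waves, and so on all free solutions, which is a contradiction. The algebra therefore closes on shell to all orders.

\subsection{Three or more unbroken supersymmetries}

By Section 4.2, $\cN\geq3$ holds exactly when $\Phi$ has the form \p{N2} for each of two anticommuting complex structures $I_1,I_2$. The form \p{N3} has this property. Indeed, $\omega_2^2-\omega_3^2=\re(\omega_2+i\omega_3)^2$ is of type $(4,0)+(0,4)$ for $I_1$, and likewise $\omega_1^2-\omega_3^2$ for $I_2$.

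There is no other solution. The difference $\Psi$ of two solutions is of type $(4,0)+(0,4)$ for both $I_1$ and $I_2$. Let $\hat I_1,\hat I_2,\hat I_3$ be the generators of $sp(1)$ acting on four-forms. Then $-\hat I_1^2\Psi=-\hat I_2^2\Psi=16\Psi$, while $-\hat I_3^2$ is nonnegative. Four-forms carry spins $j\le2$, so the Casimir operator $-\hat I_1^2-\hat I_2^2-\hat I_3^2=4j(j+1)$ is at most $24$. Since $16+16>24$, we get $\Psi=0$.

For $\cN\geq4$ there is a further complex structure $L$ which anticommutes with $I_1$ and $I_2$. The matrix $I_3L$ is a symmetric involution commuting with $I_1$ and $I_2$. Hence $\mathbb{R}^N$ splits into two quaternionic subspaces on which $L=\pm I_3$ and $I_1L=\mp I_2$. Equation \p{N3} must hold for the pair $(I_1,L)$ as well as for $(I_1,I_2)$. On each subspace this gives $\omega_2^2=\omega_3^2$, that is, $(\omega_2+i\omega_3)^2=0$. As $\omega_2+i\omega_3$ is a complex symplectic form, each subspace has real dimension at most four. Thus $N=4$ or $N=8$.

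For $N=4$, \p{N3} is a unit volume form. For $N=8$ it is minus the standard expression $\frac12\omega_1^2+\re(dz^1dz^2dz^3dz^4)$, which obeys \p{cross} \cite{HL}. To decide between $\Phi_C$ and $-\Phi_C$, note that by \p{TK} the operator $T$ of any form \p{N2} equals $2$ on the $(1,1)$-forms orthogonal to $\omega$. By \p{spec} this selects $\Phi_C$. The two models are therefore the supermembranes in $D=7$ and $D=11$, which have $\cN=4$ and $\cN=8$. The same eigenvalue shows that $-\Phi_C$ is not of the form \p{N2}, so that model has $\cN=1$.

\section{Conclusion}

We have classified the leading-order actions for the scalar Goldstone multiplets of the algebra \p{alg}. The bosonic limit, which is an input in \cite{BKS}, follows here from supersymmetry up to the choice of a four-form. The single off-shell formula \p{Action} contains the actions of \cite{BKS,BKKY,K} for scalar multiplets and the $D=11$ supermembrane.

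To our knowledge, the remaining models with $\Phi\neq0$ and $N\geq5$ are new. They include a second supersymmetric extension of the $D=11$ Nambu-Goto action and the series \p{N2} and \p{N3}. The first members of these series beyond the brane scan have $N=6$ and $N=12$. They realize the patterns $8\to2$ and $15\to3$.

Our results are classical and refer to the expansion around the flat vacuum. The uniqueness statement concerns the off-shell multiplets defined by \p{ih}, and the additional supersymmetries of Section 4 are shown to close only on shell. We do not know whether the models that are not of Nambu-Goto type arise as low-energy limits of a microscopic theory. It would also be useful to have a superfield form of \p{Action} for general $N$, and to apply the argument of Appendix C to vector multiplets and to $d=4$.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
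\section*{Appendix A: Conventions, structure equations and transformations}

We use $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1)$, $\epsilon_{012}=1$ and the real matrices $\gamma_\mu=(i\sigma_2,\sigma_1,\sigma_3)$, which obey $\gamma_\mu\gamma_\nu=\eta_{\mu\nu}+\epsilon_{\mu\nu\rho}\gamma^\rho$. Products, traces and determinants of $3\times3$ matrices are taken with one index raised. For two spinors we write
\begin{equation*}
(\alpha\beta)=\alpha^1\beta^2-\alpha^2\beta^1,\qquad
(\alpha\gamma_\mu\beta)=(\alpha\,(\gamma_\mu\beta))=-((\gamma_\mu\alpha)\,\beta).
\end{equation*}
Signs follow the total parity, which is the form degree plus the Grassmann parity, and wedge signs are omitted. Thus $d,\Pi^\mu,\Pi^i,\theta,\psi^i$ are odd, while $\lambda$ and $\chi^i$ commute with everything. Commuting spinors obey
\begin{equation}\label{Fierz}
\begin{gathered}
\alpha(\beta\sigma)+\beta(\sigma\alpha)+\sigma(\alpha\beta)=0,\qquad
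(\alpha\gamma^\mu\beta)\,\gamma_\mu\sigma=(\alpha\sigma)\beta+(\beta\sigma)\alpha,\\
\epsilon_{\mu\nu\rho}(\alpha\gamma^\nu\alpha)(\beta\gamma^\rho\beta)=2(\alpha\beta)(\alpha\gamma_\mu\beta).
\end{gathered}
\end{equation}

Introduce the closed two-forms
\begin{equation}
\begin{gathered}
\ell^\mu=\tfrac12(\lambda\gamma^\mu\lambda),\qquad
\kappa^\mu=\tfrac12(\chi^i\gamma^\mu\chi^i),\\
z^i=(\lambda\chi^i),\qquad y^i_\mu=(\lambda\gamma_\mu\chi^i),\qquad w^{ij}=(\chi^i\chi^j).
\end{gathered}
\end{equation}
The forms \p{forms} obey
\begin{equation}\label{MC}
d\Pi^\mu=\ell^\mu+\kappa^\mu,\qquad d\Pi^i=z^i,
\end{equation}
which are the Maurer-Cartan equations of \p{alg} up to the normalization of the generators. The identities \p{Fierz} imply
\begin{equation}\label{ids}
\epsilon_{\mu\nu\rho}\ell^\nu\kappa^\rho=\tfrac12z^iy^i_\mu,\qquad
\ell^\mu y^i_\mu=0,\qquad \kappa^\mu y^i_\mu=-w^{ij}z^j,\qquad z^{[i}w^{jk]}=0 .
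\end{equation}
We also use
\begin{equation}
\begin{gathered}
\vol=\Pi^0\Pi^1\Pi^2,\qquad \Sigma_\mu=\tfrac12\epsilon_{\mu\nu\rho}\Pi^\nu\Pi^\rho,\\
\Pi^\mu\Pi^\nu=-\epsilon^{\mu\nu\rho}\Sigma_\rho,\qquad d\,\vol=(\ell+\kappa)^\mu\Sigma_\mu ,
\end{gathered}
\end{equation}
where the indices in $\vol$ are world volume indices. At $\theta=d\theta=0$ we have $\vol=\det E\,d^3x$.

On the world volume superspace every form can be expanded in $\lambda^a$ and $\Pi^\mu$. The $\lambda\lambda$ part of a bilinear is obtained by putting $\chi^i=X^i\lambda$. Using $((X\alpha)\,\beta)=(\alpha\,(A-J_\mu\gamma^\mu)\beta)$ one finds
\begin{equation}\label{ll}
\begin{gathered}
(\ell+\kappa)^\nu\to\ell^\mu M_\mu{}^\nu,\qquad z^i\to2\ell^\mu J^i_\mu,\qquad
y^i_\mu\to2A^i\ell_\mu+2\epsilon_{\mu\nu\rho}J^{i\nu}\ell^\rho,\\
w^{ij}\to2\ell^\rho\left(A^iJ^j_\rho-A^jJ^i_\rho-\epsilon_{\mu\nu\rho}J^{i\mu}J^{j\nu}\right).
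\end{gathered}
\end{equation}
The $\lambda\lambda$ part of $d(\Pi^\mu p^i_\mu)=z^i$ is \p{M}. Its $\lambda\Pi$ part and the $\lambda\lambda$ part of $d\chi^i=0$ read
\begin{equation}\label{spinder}
\begin{gathered}
\lambda^a\nabla_ap^i_\mu=-(\lambda\nabla_\mu\psi^i)+((X^j\lambda)\gamma^\nu\nabla_\mu\psi^j)\,p^i_\nu,\\
(\lambda^a\nabla_aX^i)\lambda=-\ell^\mu M_\mu{}^\nu\nabla_\nu\psi^i .
\end{gathered}
\end{equation}
Since $\partial J/\partial A$ vanishes at the origin, the second equation determines $\nabla_aA^i$. Its leading term is $\lambda^a\nabla_aA^i=-\frac12(\lambda\gamma^\mu\nabla_\mu\psi^i)+\dots$. We will only need the fact that $\nabla_ap$ and $\nabla_aA$ are linear in $\nabla_\mu\psi$, with coefficients depending on $p$ and $A$.

The forms \p{forms} are invariant under
\begin{equation*}
\begin{aligned}
S:&\quad\delta\psi^i=\xi^i,\quad\delta x^\mu=\tfrac12(\xi^i\gamma^\mu\psi^i),\quad\delta q^i=-(\theta\xi^i),\\
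Q:&\quad\delta\theta=-\zeta,\quad\delta x^\mu=-\tfrac12(\zeta\gamma^\mu\theta).
\end{aligned}
\end{equation*}
On the components, at fixed $x$, the broken supersymmetry acts as
\begin{equation}\label{dS}
\delta_S(q^i,\psi^i,A^i)=(0,\xi^i,0)-\tfrac12(\xi^j\gamma^\mu\psi^j)\,\partial_\mu(q^i,\psi^i,A^i),
\end{equation}
and the unbroken one as
\begin{equation}\label{dQ}
\delta_Q(q^i,\psi^i,A^i)=\big(-(\zeta\psi^i),\,X^i\zeta,\,\zeta^a\nabla_aA^i\big)
+\tfrac12((X^j\zeta)\gamma^\mu\psi^j)\,\partial_\mu(q^i,\psi^i,A^i).
\end{equation}

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B: Invariance of the action}

Put $F=F_0+V^iA^i$. In terms of forms at $\theta=0$, the Lagrangian \p{Action} is
\begin{equation}\label{Lform}
\cL\,d^3x=F\,\vol-C_0,\qquad C_0=-\tfrac14T_{ijkl}\,dq^idq^j(\psi^k\chi^l).
\end{equation}

\subsection*{Broken supersymmetry}

At $\theta=0$ the transformation $S$ is a change of $x$ together with a shift of $\psi$. It preserves $\Pi^\mu$, $q^i$ and $A^i$, and hence $F\,\vol$. It changes $C_0$ by $-\frac14T_{ijkl}\,dq^idq^j(\xi^k\chi^l)$, which is exact.

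\subsection*{Unbroken supersymmetry}

{\it The closed four-form.} Consider on the coset space a form
\begin{equation}\label{Omegap}
\Omega'=U^\mu\Sigma_\mu+\Pi^\mu\Pi^iU_{\mu i}+\tfrac12\Pi^i\Pi^jU_{ij},
\end{equation}
where the $U$'s are bilinear in $\lambda,\chi$ with constant coefficients. By \p{MC}, $d\Omega'=\Pi^\mu\Xi_\mu+\Pi^i\Xi_i$ with
\begin{equation}\label{Xi}
\Xi_\mu=\epsilon_{\mu\nu\rho}U^\nu(\ell+\kappa)^\rho-z^iU_{\mu i},\qquad
\Xi_i=(\ell+\kappa)^\mu U_{\mu i}-U_{ij}z^j .
\end{equation}
For $U^\mu=2\ell^\mu$, $U_{\mu i}=y^i_\mu$ and $U_{ij}=-\frac12T_{ijkl}w^{kl}$, both expressions vanish by \p{ids}. Thus
\begin{equation}\label{Omega}
\Omega=2\ell^\mu\Sigma_\mu+\Pi^\mu\Pi^iy^i_\mu-\tfrac14T_{ijkl}\,\Pi^i\Pi^jw^{kl}
\end{equation}
is closed for every $N$ and $\Phi$. It has a potential $C$ which is polynomial in the coordinates. At $\theta=d\theta=0$ we have $\Omega=dC_0$, so $C$ reduces there to $C_0$ up to an exact form.

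\medskip\noindent
{\it Its pull-back.} We show that on the world volume superspace
\begin{equation}\label{key}
\Omega=d(F\,\vol).
\end{equation}
Both sides have only $\lambda\lambda\Pi\Pi$ and $\lambda\Pi\Pi\Pi$ parts. The first of these is $F\ell^\mu M_\mu{}^\nu\Sigma_\nu$ on the right. On the left we write it as $\ell^\mu W_\mu{}^\nu\Sigma_\nu$. Define
\begin{equation*}
G_{\mu\nu}=p^i_\mu J^i_\nu,\qquad v_\mu=p^i_\mu A^i,\qquad [v]_{\mu\nu}=\epsilon_{\mu\nu\rho}v^\rho,
\end{equation*}
and let $\adj$ denote the adjugate matrix. By \p{ll}, the three terms of \p{Omega} at $\Phi=0$ contribute
\begin{equation}\label{W0}
\begin{aligned}
W_0&=2+2\left(\tr G-G+[v]\right)+2\left(\adj G+G^T[v]\right)\\
&=2\adj(1+G)+2(1+G)^T[v].
\end{aligned}
\end{equation}
From \p{M} we have $v=2M^{-1}u$ and $1+G=M^{-1}K$, where $K=s+2[u]$. The transformation law of the $\epsilon$-tensor gives $(M^{-1})^T[M^{-1}u]=[u]M/\det M$. Therefore
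\begin{equation*}
W_0=\left(2\adj K+4K^T[u]\right)\frac{M}{\det M}.
\end{equation*}
Using $[u]^2=u^2-uu^T$ one obtains
\begin{equation*}
\adj K=s^2-2s[u]-4uu^T,\qquad K^T[u]=s[u]-2u^2+2uu^T .
\end{equation*}
The matrix in parentheses is thus $2(s^2-4u^2)$, and $W_0=F_0M$.

Now consider the term containing $\Phi$. Each $J_\mu$ is a linear combination of the three vectors $p_\nu$, so $\Phi(p,p,J,J)=0$. What remains is
\begin{equation*}
(W_\Phi)_\mu{}^\nu=\Phi_{ijkl}\,\epsilon^{\rho\sigma\nu}p^i_\rho p^j_\sigma A^kJ^l_\mu=V^kA^k\,M_\mu{}^\nu ,
\end{equation*}
where we used $J=\frac12Mp$ and $\Phi_{ijkl}\,p^i_\rho p^j_\sigma p^l_\mu=-\epsilon_{\rho\sigma\mu}V^k$. Altogether $W=FM$.

The difference of the two sides of \p{key} is therefore $\lambda^a\Lambda_a\vol$ for some superfield $\Lambda_a$. This difference is closed. The $\lambda\lambda\lambda\Pi\Pi$ part of its differential is, up to sign, $\lambda^a\Lambda_a\,\ell^\mu M_\mu{}^\nu\Sigma_\nu$. Since $M$ is invertible, $\Lambda_a=0$. This proves \p{key}, with no expansion in the fermions.

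\medskip\noindent
{\it The variation.} The rest of the argument is that of \cite{HRS}. By \p{key}, the superspace three-form $L_3=F\,\vol-C$ is closed. The form $F\,\vol$ is covariant under $Q$, and $C$ is covariant up to an exact form because $\Omega$ is invariant. So $\delta_QL_3$ is the Lie derivative of $L_3$ along a supertranslation, plus an exact form. The Lie derivative of a closed form is exact. Restricting to $\theta=d\theta=0$, we conclude that $\delta_Q\cL$ is a total derivative.

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\section*{Appendix C: Uniqueness of the action}

In this Appendix $\cL$ is any leading-order Lagrangian satisfying the assumptions of Section 2.2. The sign $\simeq$ means equality up to a constant and a total derivative. The indices $\alpha,\beta$ stand for pairs $(i,a)$.

We use the following standard fact three times.
\begin{itemize}
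\item[$(*)$] If a current $j^\mu(\partial q,A)$ is conserved identically, then $\frac12\epsilon_{\mu\nu\rho}j^\mu dx^\nu dx^\rho$ is a two-form in $dx^\mu$ and $dq^i$ with constant coefficients.
\end{itemize}
Indeed, the terms containing $\partial A$ in $\partial_\mu j^\mu=0$ show that $j$ is independent of $A$. The terms containing $\partial\partial q$ show that $\partial j^\mu/\partial(\partial_\nu q^i)$ is antisymmetric in $\mu,\nu$. Every higher derivative of $j^\mu$ is then antisymmetric in all its vector indices. So $j$ is at most quadratic, and its Taylor expansion has the stated form. The constant coefficients are unique, and hence inherit the Lorentz covariance of $j$.

\subsection*{Broken supersymmetry}

By \p{weights}, the purely bosonic part of $\cL$ is a function $F(\partial q,A)$. The remainder $\cL-\det E\,F(p,A)$ is $S$-invariant and at least quadratic in the fermions.

Consider any $S$-invariant leading-order Lagrangian whose lowest term $\cL_{2r}$ contains $2r\geq2$ fermions. By \p{dS}, $\cL_{2r}$ is invariant under constant shifts of $\psi$ up to a total derivative. Its Euler-Lagrange derivative $\delta\cL_{2r}/\delta\psi$ therefore contains no undifferentiated $\psi$. This derivative has weight $\frac12$. It contains $2r-1$ fermions, each of weight at least $\frac12$, and its other factors have nonnegative weight. For $r\geq2$ it must vanish, and then $\cL_{2r}\simeq0$ by homogeneity. Iterating this argument gives
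\begin{equation}\label{four}
\text{an $S$-invariant leading-order Lagrangian of order $\psi^4$ is $\simeq0$.}
\end{equation}

For $r=1$ the same counting gives $\delta\cL_2/\delta\psi^\alpha=j^\mu_{\alpha\beta}(\partial q,A)\,\partial_\mu\psi^\beta$, so that $\cL_2\simeq\frac12\psi^\alpha j^\mu_{\alpha\beta}\partial_\mu\psi^\beta$. Varying this expression must reproduce the same derivative. This requires $j^\mu_{\alpha\beta}=j^\mu_{\beta\alpha}$ and $\partial_\mu j^\mu_{\alpha\beta}=0$. By $(*)$,
\begin{equation}\label{Sform}
\cL\,d^3x\simeq F\,\vol-B_{\alpha\beta}(dx,dq)\,\psi^\alpha\chi^\beta+O(\psi^4),
\end{equation}
where $B_{\alpha\beta}=B_{\beta\alpha}$ are two-forms with constant coefficients.

\subsection*{Unbroken supersymmetry}

We now build a closed form of the type \p{Omegap} from $\cL$. Start with $\Omega'=B_{\alpha\beta}(\Pi^\mu,\Pi^i)\chi^\alpha\chi^\beta$, and consider on the world volume superspace
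\begin{equation}
{\cal I}=d(F\,\vol)-\Omega' .
\end{equation}
It has only $\lambda\lambda\Pi\Pi$ and $\lambda\Pi\Pi\Pi$ parts. By \p{spinder}, the second has the form $\lambda^aj^\mu_{a\beta}(p,A)\nabla_\mu\psi^\beta\,\vol$.

Let us vary \p{Sform} under $Q$ to first order in the fermions. By Cartan's formula, the variation of $F\,\vol$ is, up to an exact form, the $\lambda\Pi\Pi\Pi$ part of $d(F\,\vol)$ with $\lambda$ replaced by $\zeta$. The variation of $B_{\alpha\beta}\psi^\alpha\chi^\beta$ is $2B_{\alpha\beta}(X\zeta)^\alpha\chi^\beta$, again up to an exact form. Hence
\begin{equation}
\delta_Q\cL\simeq\zeta^aj^\mu_{a\beta}(\partial q,A)\,\partial_\mu\psi^\beta+O(\psi^3).
\end{equation}
Invariance requires $j^\mu_{a\beta}$ to be conserved identically. By $(*)$, we can cancel the $\lambda\Pi\Pi\Pi$ part of ${\cal I}$ by adding to $\Omega'$ a term $B_{a\beta}(\Pi^\mu,\Pi^i)\lambda^a\chi^\beta$ with constant coefficients.

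After this step ${\cal I}=\lambda^a\lambda^bj^\mu_{ab}(p,A)\Sigma_\mu$. Take the $\lambda\lambda\Pi\Pi\Pi$ part of the identity $d{\cal I}=-d\Omega'$ at $\theta=0$, and set the fermions to zero. The right-hand side drops out, because $d\Omega'$ is quartic in $\lambda,\chi$, so that this part of it is bilinear in $\nabla_\mu\psi$. We are left with $\partial_\mu j^\mu_{ab}=0$. By $(*)$ again, adding a term $B_{ab}(\Pi^\mu,\Pi^i)\lambda^a\lambda^b$ to $\Omega'$ makes ${\cal I}$ vanish. We have obtained a Lorentz invariant form \p{Omegap} whose pull-back obeys
\begin{equation}\label{keyp}
\Omega'=d(F\,\vol).
\end{equation}

This form is closed on the coset space itself. Indeed, the pull-back of $d\Omega'$ vanishes by \p{keyp}, and its $\lambda^4\Pi$ part gives
\begin{equation}
\Xi_\mu(\lambda,X\lambda)+p^i_\mu(X)\,\Xi_i(\lambda,X\lambda)=0
\end{equation}
for all small $X$. Fix $\lambda\neq0$ and vary $X^i$ by $\delta X^i=\sigma^i(\lambda\,\cdot\,)$, with arbitrary commuting spinors $\sigma^i$. This leaves $X^i\lambda$ unchanged, so $\delta p^i_\mu\,\Xi_i=0$. At $X=0$ we have $\delta p^i_\mu=(\lambda\gamma_\mu\sigma^i)$, and these linear equations for the $\Xi_i$ have rank $N$. The rank stays $N$ for small $X$. Thus the polynomials $\Xi_i$, and then $\Xi_\mu$, vanish on an open set of $(\lambda,\chi)$. Hence $d\Omega'=0$.

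\subsection*{The closed four-forms}

Lorentz invariance allows
\begin{equation}
\begin{aligned}
U^\mu&=a\,\ell^\mu+f_i\,y^{i\mu}+\tfrac12b_{ij}(\chi^i\gamma^\mu\chi^j),\\
U_{\mu i}&=h_i\,\ell_\mu+c_{ij}\,y^j_\mu+\tfrac12m_{ijk}(\chi^j\gamma_\mu\chi^k),\\
U_{ij}&=r_{ijk}\,z^k-\tfrac12t_{ijkl}\,w^{kl}.
\end{aligned}
\end{equation}
Here $b_{ij}$ is symmetric, $m_{ijk}$ is symmetric in $jk$, $r_{ijk}$ is antisymmetric in $ij$, and $t_{ijkl}$ is antisymmetric in each pair. We solve $\Xi_\mu=\Xi_i=0$ degree by degree in $\lambda$. The coefficients $(f,h,m,r)$ and $(a,b,c,t)$ do not mix. It is convenient to take $\lambda=(1,0)$ and $\chi^i=(n^i,z^i)$, so that $w^{kl}=n^kz^l-n^lz^k$ with independent variables $n^i,z^i$.

We first show that $f=0$. At $p=0$, equation \p{keyp} gives
\begin{equation*}
F(0,A)=\frac{a+2f_iA^i+b_{ij}A^iA^j}{1+A^2}.
\end{equation*}
So for $N\le2$, $f=0$ holds by assumption. Let $N\geq3$. Fix $i$ and diagonalize $m_{ijk}$ in $jk$, with eigenvalues $m_j$. By \p{Fierz}, the $\chi^4$ part of $\Xi_i=0$ becomes $\sum_{j<k}(m_j+m_k)(w^{jk})^2=0$. Thus $m_j+m_k=0$ for all $j\neq k$, which forces $m=0$. The $\lambda\chi^3$ part of $\Xi_\mu=0$ then says that $f_iy^{i\mu}$ is parallel to $\kappa^\mu$. Choosing $\chi^i=f_i\chi$ with generic $\chi$ shows that $f=0$.

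With $f=0$, the $\lambda^3\chi$ and $\lambda\chi^3$ parts of $\Xi_\mu=0$ give $h_iz^i=0$ and $m_{ijk}z^in^jn^k=0$. So $h=m=0$ for every $N$. The $\lambda^2\chi^2$ part of $\Xi_i=0$ is then $r_{ijk}z^jz^k=0$, which makes $r$ totally antisymmetric. The corresponding term in $\Omega'$ is $\frac16d(r_{ijk}\Pi^i\Pi^j\Pi^k)$.

Next, diagonalize $b$. By \p{Fierz}, the $\chi^4$ part of $\Xi_\mu=0$ is
\begin{equation*}
\sum_{i<j}(b_i-b_j)\,w^{ij}(\chi^i\gamma_\mu\chi^j)=0,
\end{equation*}
so $b_{ij}=b\,\delta_{ij}$. Let $\Omega_0$ be the form \p{Omega} at $\Phi=0$. By subtracting $b\,d\,\vol$ and a suitable multiple $c_0\Omega_0$ we may set $a=b=0$. The $\lambda^2\chi^2$ part of $\Xi_\mu=0$ then gives $c_{ij}z^in^j=0$, so $c_{ij}=0$. Finally, the $\lambda\chi^3$ part of $\Xi_i=0$ gives $t_{ijkl}z^jn^kz^l=0$. Thus $t$ is antisymmetric in $jl$, and hence it is a four-form $\Phi$. The general solution is
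\begin{equation}\label{general}
\Omega'=c_0\,\Omega_0-\tfrac14\Phi_{ijkl}\Pi^i\Pi^jw^{kl}
+d\left(b\,\vol+\tfrac16r_{ijk}\Pi^i\Pi^j\Pi^k\right).
\end{equation}

The form $\Omega'$ determines $B_{\alpha\beta}$ through its $\chi\chi$ terms. It determines $F$ through the $\lambda\lambda\Pi\Pi$ part of \p{keyp}, because $M$ is invertible. By \p{key}, the first two terms of \p{general} give the same $F$ and $B_{\alpha\beta}$ as $c_0\cL_0+\cL_\Phi$. The last term contributes
\begin{equation*}
b\,d^3x+\tfrac16r_{ijk}\,dq^idq^jdq^k+O(\psi^4)
\end{equation*}
to \p{Sform}. Therefore $\cL-c_0\cL_0-\cL_\Phi\simeq O(\psi^4)$. This difference is $S$-invariant, so it is trivial by \p{four}. The constants $c_0$ and $\Phi$ are unique, since they are fixed by the terms $A^2$ and $A(\partial q)^3$ of the Lagrangian. This proves \p{unique}.

\end{document}
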